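\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Agt}{\mathrm{Agt}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Tab}{\mathrm{Tab}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\Post}{\mathrm{Post}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\F}{\Diamond}
\newcommand{\G}{\Box}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\up}{{\uparrow}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\ecore}{\textsc{E-Core}}
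\newcommand{\acore}{\textsc{A-Core}}

\title{The Core of Concurrent Stochastic Lossy Channel Games:\\
A Short Decidability Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a concurrent stochastic lossy channel game, several players act
simultaneously on an unbounded channel that loses messages at random. Stan,
Najib, Lin and Abdulla showed that, for almost-sure reachability and safety
goals, one can decide whether some, or every, strategy profile in the core
satisfies an almost-sure reachability, safety or B\"uchi property. We give a
short, self-contained proof of their theorem, for arbitrary randomized
strategies and regular sets of states. Both problems are answered by iterating
one predecessor operator. The proof uses no determinacy theorem, no counting
strategies and no earlier decidability result on channel systems.
\end{abstract}

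\section{Introduction}

Rational verification asks what a multi-agent system will do once its agents
have settled on an equilibrium. If the agents can sign binding agreements, a
natural choice of equilibria is the \emph{core}: the strategy profiles in which
no group of unsatisfied agents could secure its goals on its own. The problem
\ecore{} asks whether a given property holds somewhere in the core, and
\acore{} whether it holds throughout.

Stan, Najib, Lin and Abdulla~\cite{SNLA24} studied these problems on the
infinite arenas generated by a lossy channel. Their main theorem states that
both are decidable when each player has an almost-sure reachability or safety
goal, and the property is an almost-sure conjunction of reachability, of
safety, or of B\"uchi conditions. Their proof solves several kinds of zero-sum
games, builds infinite-memory counting strategies for the opponent, combines
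almost-sure with positive-probability objectives, and calls on the one-player
algorithms of~\cite{BBS07}.

\paragraph{Contributions:}
We reprove this theorem in full (Theorem~\ref{thm:main}). Three observations
shorten the argument.
\begin{enumerate}
\item \emph{Losing never has to be certified.} Having more winners cannot
create a beneficial deviation. It is therefore enough to guess players who win,
and to ask nothing of the rest. After a finite product, every question needed
for \ecore{} concerns a single almost-sure B\"uchi objective.
\item \emph{The opponents answer a known strategy.} A deviating coalition
commits first. To refute it, one needs a response to each of its strategies,
and a deterministic response can be read off from the supports that it uses.
Determinacy and counting strategies play no part.
\item \emph{The same operator decides \acore.} The admitted properties are not
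closed under negation, so \acore{} needs an argument beyond duality. We obtain
it by applying the lemmas for \ecore{} to the empty coalition and to the
coalition of all players.
\end{enumerate}

\begin{example}\label{ex:jam}
In each round, a sender and a jammer both choose one of two frequencies. A
message is enqueued exactly when the choices differ. The sender wants the
channel to hold two messages at some time, and the jammer wants it to remain
empty. The sender succeeds almost surely by tossing a coin, so the core
consists of the profiles in which she wins. For the property ``almost surely,
the channel is non-empty infinitely often'', the answer to \ecore{} is yes. The
answer to \acore{} is no, since the players may choose equal frequencies
forever once the sender is satisfied.
\end{example}

\paragraph{Related Work:}
The ingredients are known, and the contribution lies in reducing the theorem to
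so few of them. The closest argument is that of Bertrand and
Schnoebelen~\cite{BS13}, who simplified and extended the solution of
\emph{turn-based} B\"uchi games on lossy channels from~\cite{AHAMS08}.
Section~\ref{sec:zerosum} uses their nested fixpoint and their way of proving
it complete. It replaces their one-step operator by the concurrent one of
de~Alfaro, Henzinger and Kupferman~\cite{AH00,AHK07}. The termination argument
is the guarded-fixpoint method of Baier, Bertrand and
Schnoebelen~\cite{BBS06}. Lemma~\ref{lem:rec} is a weak form of the
finite-attractor property~\cite{ABRS05,BBS06a}, and safe sets were used for
positive-probability objectives in~\cite{BBS07}. On finite arenas, Brice et
al.~\cite{BHMST26} use ranks to solve almost-sure reachability for teams whose
members randomize independently. Deciding core problems by guessing the exact
set of winners goes back to~\cite{GKW19,GHLNW21}.

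\paragraph{Organization:}
Sections~\ref{sec:prelim} and~\ref{sec:games} fix notation and the model.
Section~\ref{sec:core} restates the core in terms of B\"uchi conditions.
Section~\ref{sec:zerosum} solves B\"uchi games for a coalition, and
Section~\ref{sec:conj} treats the one conjunction that \acore{} requires.
Section~\ref{sec:main} proves the theorem, and Section~\ref{sec:concl}
concludes.

\section{Preliminaries}\label{sec:prelim}

For words over a finite alphabet, $w'\sqsubseteq w$ means that $w'$ is obtained
by erasing letters of $w$. We use Higman's lemma~\cite{Higman52} in the
following form: \emph{every increasing sequence of $\sqsubseteq$-upward-closed
languages is eventually constant.} Regular languages are given by finite
automata. Their equality is decidable, and they are effectively closed under
Boolean operations, concatenation, quotients and upward closure (for the last,
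add a loop on every letter at every state).

An infinite sequence satisfies $\F R$, $\G R$, $\G\F R$ or $\F\G R$ if it lies
in the set $R$ at some time, at all times, infinitely often, or from some time
on, respectively. From probability theory we need Fatou's lemma:
$\EE[\liminf_t N_t]\le\liminf_t\EE[N_t]$ for non-negative random variables
$N_t$.

\section{Lossy Channel Games}\label{sec:games}

We recall the model of~\cite{SNLA24}.

\begin{definition}
An \emph{arena} consists of finite sets $\Agt$ of players, $L$ of locations,
$M$ of messages and $\Act_i$ of actions for each player $i$, an initial
location $l_0$, and a table $\Tab$. For a location $l$ and an action profile
$a\in\prod_i\Act_i$, the entry $\Tab(l,a)$ is a distribution over pairs
$(l',f)$, where $l'\in L$ and $f$ is one of the following partial functions on
$M^*$, with $m\in M$:
\[
\mathit{nop}\colon w\mapsto w,\qquad
{!m}\colon w\mapsto mw,\qquad
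{?m}\colon wm\mapsto w .
\]
The set of \emph{states} is $S=L\cdot M^*$, and the initial state is
$s_0=l_0\cdot\varepsilon$.
\end{definition}

An action $\alpha$ of player $i$ is \emph{allowed} at $lw$ if, for every
profile $a$ with $a_i=\alpha$, all operations in the support of $\Tab(l,a)$ are
defined on $w$. This depends only on $l$ and on the last letter of $w$, if any.
Every player is assumed to have an allowed action at every state, as is
necessary for strategies to exist.

A \emph{strategy} maps each history in $S^+$ to a distribution over the
player's actions allowed at its last state. Nothing is assumed about its
memory. In a round from $lw$, the players draw their actions independently,
forming a profile $a$. Then $(l',f)$ is drawn from $\Tab(l,a)$, and each letter
of $f(w)$ is erased independently with a fixed probability $\lambda\in(0,1)$.
The next state is $l'$ followed by the remaining word. A strategy profile
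$\sigma$ thus defines a probability measure $\PP^\sigma$ on plays from $s_0$.
It satisfies $\AS(\theta)$ if $\PP^\sigma(\theta)=1$.

A \emph{game} is an arena with a goal $\AS(\varphi_i)$ for each player $i$.
Throughout, $\varphi_i$ is $\F R_i$ or $\G R_i$, and the property to be
verified is $\Gamma=\AS(\varphi)$, where $\varphi$ is one of
\begin{equation}\label{eq:phi}
\bigwedge_{j=1}^r\F P_j,\qquad
\bigwedge_{j=1}^r\G P_j,\qquad
\bigwedge_{j=1}^r\G\F P_j .
\end{equation}
All the sets $R_i,P_j\subseteq S$ are regular.

\section{Verifying the Core}\label{sec:core}

\subsection{Effective Coalitions}

The \emph{winners} of a profile are the players whose goals it satisfies, and
the other players are its \emph{losers}. For $W\subseteq\Agt$, put
$\psi_W=\bigwedge_{i\in W}\varphi_i$. Then $W$ consists of winners of $\sigma$
exactly when $\PP^\sigma(\psi_W)=1$. A \emph{joint strategy} of a coalition
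$C\subseteq\Agt$ is a tuple $\sigma_C$ of strategies of its members, and the
players outside $C$ are its \emph{opponents}.

\begin{definition}
A non-empty coalition $C$ is \emph{effective} if it has a joint strategy that
satisfies $\AS(\psi_C)$ against all strategies of the opponents. If $C$
consists of losers of $\sigma$, such a joint strategy is a \emph{beneficial
deviation} from $\sigma$. The \emph{core} is the set of profiles without a
beneficial deviation. Given a game and $\Gamma$, \ecore{} asks whether some
profile in the core satisfies $\Gamma$, and \acore{} asks whether all do.
\end{definition}

Call $W\subseteq\Agt$ a \emph{transversal} if it meets every effective
coalition. In Example~\ref{ex:jam}, these are the sets that contain the sender.

\begin{proposition}\label{prop:core}
A profile $\sigma$ is in the core if and only if $\PP^\sigma(\psi_W)=1$ for
some transversal $W$.
\end{proposition}

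\begin{proof}
By definition, $\sigma$ is in the core exactly when its set of winners is a
transversal. Since supersets of transversals are transversals, this holds
exactly when its set of winners contains one.
\end{proof}

\subsection{Recording the Objectives}

We attach to the play a finite memory, updated by reading one state at a time.
It holds one bit for each $\varphi_i$. For $\F R_i$, the bit starts at $0$ and
becomes $1$ for good when a state in $R_i$ is read. For $\G R_i$, it starts at
$1$ and becomes $0$ for good when a state outside $R_i$ is read. Each bit
changes at most once, and its final value is the truth value of its formula.

In the first two cases of~\eqref{eq:phi}, the memory also holds such a bit for
each conjunct of $\varphi$, and it is \emph{accepting} when these $r$ bits are
all $1$. In the third case it holds a counter $c\in\{0,\dots,r\}$, initially
$0$, and it is accepting when $c=r$. A value $c<r$ is incremented when a state
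in $P_{c+1}$ is read, and the value $r$ is reset to $0$ at the next step. In
every case, $\varphi$ holds exactly when the memory is accepting infinitely
often.

Let $Q$ be the set of memory values, $q_0$ the initial value and
$\delta\colon Q\times S\to Q$ the update. Each set $\{s:\delta(q,s)=q'\}$ is
regular. The set of \emph{positions} is $V=Q\cdot L\cdot M^*$, and we write
$\co X=V\setminus X$. A play $s_0s_1\cdots$ gives positions $v_t=q_ts_t$, where
$q_{t+1}=\delta(q_t,s_t)$. Histories of states and of positions determine each
other, so strategies are unchanged. From now on we play on positions, and write
$\PP^\sigma_v$ for the measure on plays started at $v$.

Let $B_W$ be the set of positions where the bits of all players in $W$ are $1$,
and $D$ the set of positions with accepting memory. Both are regular. Since the
bits are eventually constant, every play from $v_0$ satisfies
\begin{equation}\label{eq:buchi}
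\psi_W\Leftrightarrow\G\F B_W,\qquad
\psi_W\wedge\varphi\Leftrightarrow\G\F(B_W\cap D),\qquad
\psi_W\wedge\neg\varphi\Leftrightarrow\F\G(B_W\setminus D).
\end{equation}

\section{Solving the Zero-Sum Games}\label{sec:zerosum}

Fix a coalition $C$, which may be empty or all of $\Agt$. A joint strategy of
$C$ \emph{wins $B$ from $v$} if, from $v$, it gives $\G\F B$ probability $1$
against all strategies of the opponents. We compute the positions from which
such a strategy exists.

\subsection{Two Consequences of Message Losses}

For $X\subseteq V$, let
$\up X=\{qlw: qlw'\in X\text{ for some }w'\sqsubseteq w\}$. For an action
profile $a$ allowed at $v=qlw$, the positions that follow with positive
probability form the finite set
\[
\Post(v,a)=\{q'l'w' : q'=\delta(q,lw),\ w'\sqsubseteq f(w)
\text{ for some $f$ with }\Tab(l,a)[l',f]>0\}.
\]
Let $\pre_a(X)$ be the set of positions $v$ at which $a$ is allowed and
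$\Post(v,a)$ meets $X$.

\begin{lemma}\label{lem:pre}
The set $\pre_a(X)$ depends on $X$ only through $\up X$. If $X$ is regular,
then $\pre_a(X)$ is regular and computable.
\end{lemma}

\begin{proof}
We have $qlw\in\pre_a(X)$ exactly when $a$ is allowed at $lw$ and, for one of
the finitely many triples $(q',l',f)$ with $\Tab(l,a)[l',f]>0$, both
$\delta(q,lw)=q'$ and $q'l'f(w)\in\up X$. For regular $X$, each of these is a
regular condition on $w$, because the preimage under $f$ is the identity, a
left quotient by a letter, or a right concatenation with a letter.
\end{proof}

\begin{lemma}\label{lem:rec}
From every position and under every profile, almost surely some position occurs
infinitely often.
\end{lemma}

\begin{proof}
Let $N_t$ be the channel length at time $t$. A round adds at most one message
before the losses, so $\EE[N_{t+1}]\le(1-\lambda)(\EE[N_t]+1)$. By induction,
$\EE[N_t]\le N_0+1/\lambda$. By Fatou's lemma, $\liminf_t N_t$ is almost surely
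finite, and only finitely many positions have a given channel length.
\end{proof}

\subsection{The Predecessor Operator}

A \emph{move} at $v$ is a tuple $U=(U_i)_{i\in C}$ of non-empty sets of allowed
actions. A \emph{reply} at $v$ is a tuple $b=(b_i)_{i\notin C}$ of allowed
actions. If $C=\emptyset$ the only move is the empty tuple, and likewise for
replies if $C=\Agt$. Put
\[
\Post(v,U,b)=\bigcup_{a\in\prod_{i\in C}U_i}\Post(v,(a,b)).
\]
These are the positions that follow $v$ with positive probability when the
members of $C$ use distributions with supports $U_i$ and the opponents play
$b$.

\begin{definition}
Let $\Pre_C(Y,X)$ be the set of positions $v$ that have a move $U$ such that,
for every reply $b$,
\[
\Post(v,U,b)\subseteq Y\quad\text{and}\quad\Post(v,U,b)\cap X\ne\emptyset .
\]
For $Y,T,B\subseteq V$, define
\begin{align*}
\Reach_C(Y,T)&=\textstyle\bigcup_k X_k, &
\text{where } X_0&=\emptyset, & X_{k+1}&=\Pre_C(Y,T\cup X_k),\\
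\Win_C(B)&=\textstyle\bigcap_k Y_k, &
\text{where } Y_0&=V, & Y_{k+1}&=\Reach_C(Y_k,B).
\end{align*}
\end{definition}

Informally, from $\Reach_C(Y,T)$ the coalition can reach $T$ in one or more
steps with positive probability, at no risk of stepping outside $Y$ on the way.
In the rest of this section, $Y$, $T$ and $B$ are regular.

\begin{lemma}[Termination]\label{lem:term}
Both sequences are eventually constant, and their limits are regular and
computable. In particular, $X=\Reach_C(Y,T)$ satisfies $X=\Pre_C(Y,T\cup X)$,
and $\Win_C(B)=\Reach_C(\Win_C(B),B)$.
\end{lemma}

\begin{proof}
There are finitely many moves and replies. Hence $\Pre_C(Y,X)$ is a fixed
Boolean combination of the sets $\pre_a(\co Y)$, the sets $\pre_a(X)$, and the
regular sets on which a given action is allowed. By Lemma~\ref{lem:pre}, it is
regular and computable when its arguments are, and it depends only on
$\up\co Y$ and $\up X$. It is also monotone in $Y$ and in $X$.

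The sets $X_k$ therefore increase. By Higman's lemma, applied to each of the
finitely many pairs $(q,l)$, the sequence $\up(T\cup X_k)$ is eventually
constant, and hence so is $X_{k+1}$. Next, $\Reach_C(Y,B)$ is monotone in $Y$
and depends on $Y$ only through $\up\co Y$. So the sets $Y_k$ decrease, the
sequence $\up\co{Y_k}$ is eventually constant, and hence so is $Y_{k+1}$. Each
limit is computed by iterating until two consecutive terms are equal.
\end{proof}

\subsection{Progress and Traps}

The next two lemmas say what happens inside and outside $\Reach_C(Y,T)$.

\begin{lemma}[Progress]\label{lem:progress}
Let $X=\Reach_C(Y,T)$. The coalition $C$ has a joint strategy such that, from
every position and against all strategies of the opponents, almost surely
\begin{enumerate}
\item[(a)] every position in $X$ is followed by a position in $Y$, and
\item[(b)] the play visits $T\cup\co X$ infinitely often.
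\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{rank} of $v\in X$ is the least $k$ with $v\in X_{k+1}$. Fix a move
$U$ witnessing $v\in\Pre_C(Y,T\cup X_k)$, and let each $i\in C$ play uniformly
on $U_i$ whenever the play is at $v$. Outside $X$, play arbitrarily. This
gives~(a).

Let $v\in X$ have rank $k$. Each of the finitely many replies at $v$ leads into
$T\cup X_k$ with positive probability; let $\epsilon_v>0$ be the least of these
probabilities. The same bound holds for randomized replies, after every history
ending in $v$. From any given time on, the probability that $v$ is visited $n$
more times without one of these visits leading into $T\cup X_k$ is thus at most
$(1-\epsilon_v)^n$. Let $I$ be the set of positions that occur infinitely
often. As $v$ has finitely many successors, almost surely
\[
v\in I\ \Longrightarrow\ I\cap(T\cup X_k)\ne\emptyset .
\]
Since $V$ is countable, almost surely this holds for all $v\in X$ at once, and
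$I\neq\emptyset$ by Lemma~\ref{lem:rec}. If $I$ meets $\co X$, then (b) holds.
Otherwise take $v\in I$ of least rank $k$. Then $I\cap X_k=\emptyset$, so $I$
meets $T$.
\end{proof}

\begin{lemma}[Trap]\label{lem:trap}
Suppose that $Y$ contains every position from which $C$ can win $B$. Let
$\sigma_C$ win $B$ from a position $v\notin\Reach_C(Y,T)$. Then the opponents
have strategies against $\sigma_C$ under which the play from $v$ almost surely
avoids $T$ after its first position.
\end{lemma}

\begin{proof}
Call a history $h$ from $v$ \emph{possible} if it has positive probability
under $\sigma_C$ and some strategies of the opponents. The opponents can use
those strategies along $h$ and arbitrary ones after $h$, and $\G\F B$ must
still have probability $1$. So the continuation of $\sigma_C$ after $h$ wins
$B$ from the last position of $h$. Hence every possible history ends in $Y$.

Put $X=\Reach_C(Y,T)$. Let $h$ be a possible history ending in some
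$u\notin X$, and let $U$ be the move formed by the supports of $\sigma_C$
at $h$. For every reply $b$, each position of $\Post(u,U,b)$ extends $h$ to a
possible history, so $\Post(u,U,b)\subseteq Y$. But
$u\notin X=\Pre_C(Y,T\cup X)$. Hence for some reply $b$, the set $\Post(u,U,b)$
is disjoint from $T\cup X$. Let the opponents play this $b$ at $h$. Since
$v\notin X$, induction shows that the play avoids $T\cup X$ after its first
position.
\end{proof}

\begin{proposition}\label{prop:buchi}
The coalition $C$ can win $B$ from $v$ if and only if $v\in\Win_C(B)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:progress} with $T=B$ and $X=Y=\Win_C(B)$. A play started
in $Y$ almost surely stays in $Y$ by~(a), and so visits $B$ infinitely often
by~(b).

Conversely, we show that every $Y_k$ contains all positions from which $C$ can
win $B$. This is clear for $Y_0=V$. Suppose it holds for $Y_k$, and let
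$\sigma_C$ win $B$ from $v$. If $v$ were outside $Y_{k+1}=\Reach_C(Y_k,B)$,
then by Lemma~\ref{lem:trap} the opponents could avoid $B$ after the first
position, a contradiction.
\end{proof}

\section{A Conjunction of Two Objectives}\label{sec:conj}

A counterexample to \acore{} satisfies some goals almost surely and violates
$\varphi$ with positive probability. By~\eqref{eq:buchi}, this is a conjunction
of the following shape.

\begin{proposition}\label{prop:conj}
Let $K\subseteq B$ be regular sets of positions, and put
\[
Y=\Win_{\Agt}(B),\qquad Z=V\setminus\Reach_\emptyset(V,\co K).
\]
There is a profile $\sigma$ with $\PP^\sigma_v(\G\F B)=1$ and
$\PP^\sigma_v(\F\G K)>0$ if and only if $v\in\Reach_{\Agt}(Y,Z)$.
\end{proposition}

\begin{proof}
Let $\sigma$ be such a profile. Lemma~\ref{lem:progress}(b) for the empty
coalition applies to every profile, and says that $\co K\cup Z$ is almost
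surely visited infinitely often. As $\F\G K$ has positive probability, so does
$\G\F Z$. Now $\sigma$ is a joint strategy of $\Agt$ that wins $B$ from $v$ and
has no opponents. By Proposition~\ref{prop:buchi}, Lemma~\ref{lem:trap} applies
with $C=\Agt$ and $T=Z$, and it forces $v\in\Reach_{\Agt}(Y,Z)$.

Conversely, let $H$ be the set of positions from which such a profile exists.
First, $Z\subseteq H$. Indeed $\co Z=\Pre_\emptyset(V,\co K\cup\co Z)$, so at
each position of $Z$ some allowed action profile has all its successors in
$K\cap Z$. Playing these profiles keeps the play in $K\subseteq B$ after its
first position.

Second, $\Pre_{\Agt}(Y,H)\subseteq H$. To see this, play a witnessing move
uniformly. All successors lie in $Y$, and at least one lies in $H$. From a
successor in $H$, continue with a profile that witnesses this. From any other,
continue with a profile that wins $B$, which exists by
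Proposition~\ref{prop:buchi}.

By induction, $H$ contains every set $X_k$ in the definition of
$\Reach_{\Agt}(Y,Z)$.
\end{proof}

\section{Deciding \ecore{} and \acore}\label{sec:main}

\begin{theorem}[Stan, Najib, Lin and Abdulla~\cite{SNLA24}]\label{thm:main}
\ecore{} and \acore{} are decidable for concurrent stochastic lossy channel
games in which each player has an almost-sure reachability or almost-sure
safety goal, and $\Gamma=\AS(\varphi)$ with $\varphi$ of the form
$\bigwedge_j\F P_j$, $\bigwedge_j\G P_j$ or $\bigwedge_j\G\F P_j$, all sets of
states being regular.
\end{theorem}

\begin{proof}
All sets of positions below are regular and computable by
Lemma~\ref{lem:term}. By~\eqref{eq:buchi} and Proposition~\ref{prop:buchi}, a
non-empty coalition $C$ is effective exactly when $v_0\in\Win_C(B_C)$. So we
can list the effective coalitions, and then the transversals.

By Proposition~\ref{prop:core}, the answer to \ecore{} is yes exactly when
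$\PP^\sigma(\psi_W\wedge\varphi)=1$ for some transversal $W$ and some profile
$\sigma$. By~\eqref{eq:buchi} and Proposition~\ref{prop:buchi}, this means that
for some transversal $W$,
\[
v_0\in\Win_{\Agt}(B_W\cap D).
\]

Likewise, the answer to \acore{} is no exactly when $\PP^\sigma(\psi_W)=1$ and
$\PP^\sigma(\varphi)<1$ for some transversal $W$ and some profile $\sigma$.
Given the first condition, the second is equivalent to
$\PP^\sigma(\psi_W\wedge\neg\varphi)>0$. By~\eqref{eq:buchi} and
Proposition~\ref{prop:conj} with $B=B_W$ and $K=B_W\setminus D$, this means
that for some transversal $W$,
\[
v_0\in\Reach_{\Agt}\Bigl(\Win_{\Agt}(B_W),\
V\setminus\Reach_\emptyset\bigl(V,\co{B_W}\cup D\bigr)\Bigr).\qedhere
\]
\end{proof}

\begin{remark}
We let the members of a deviating coalition randomize independently, as the
definition of a deviation in~\cite{SNLA24} does. The two-player games of that
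paper merge the coalition into one player, who can correlate the members'
actions, and this can make a coalition stronger~\cite{BHMST26}. The proof
covers that reading too. When testing whether $C$ is effective, let a move be
any non-empty set of allowed joint actions of $C$, played uniformly. The proofs
in Section~\ref{sec:zerosum} are otherwise unchanged.
\end{remark}

\section{Concluding Remarks}\label{sec:concl}

Message losses enter the proof twice. They make predecessors depend only on
upward closures, so that the iterations stop, and they make some position
recur, so that a positive chance of progress becomes almost-sure progress. The
procedure reads only the supports in $\Tab$ and never the value of $\lambda$.
We claim no improvement in complexity.

The argument for \ecore{} needs only that each $\psi_W$ and each
$\psi_W\wedge\varphi$ becomes a B\"uchi condition after adding finite memory.
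With one counter for each such conjunction, it also applies when the players
have almost-sure B\"uchi goals. The argument for \acore{} does not extend in
this way, since the last equivalence in~\eqref{eq:buchi} uses the fact that the
players' bits stabilize.

\end{document}
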